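# A Prior Is Worth One Exponential Observation: An Exact Data Equivalent and a Loss-Free Prior Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing measures of prior sample size match a chosen loss, moment or divergence, and their values depend on that choice. We ask instead how much extra data an analyst with a baseline prior needs in order to do as well, in every decision problem at once, as an analyst who knows the correct prior. We give three answers. (I) In every model and at every sample size, the prior is exactly equivalent to one exponential observation whose rate is the ratio of the two prior densities. With that observation the two analysts have equal risks, and every other experiment that closes the gap is at least as informative in Blackwell's sense. (II) With i.i.d. data, the gap is closed by repeating, until it accepts, any test whose acceptance probability is proportional to that ratio. If the ratio is bounded above and below, such designs are optimal up to a constant factor. (III) When the prior is worth many observations, but few compared with the sample in hand, the least expected number of extra observations is asymptotic to the Cramér–Rao bound for estimating the log prior ratio. We verify this for regular parametric models and for the Dirichlet process.

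## 1. Motivation and Illustration

A Bayesian analysis is easier to judge if we can say how many observations its prior is worth. For a conjugate prior, a hyperparameter supplies a nominal answer. Beyond that case there are many competing answers, each resting on a choice of what it means for a prior and a sample to do the same job.

We remove this choice by comparing two analysts who have seen the same data. The *target analyst* uses a prior $\pi$, which for now we take to be correct. The *baseline analyst* uses another prior $\pi_b$. We give her extra data and ask when she performs as well as the target analyst for all losses simultaneously. It is not obvious that anything short of revealing the parameter will do, because additional information can hurt someone whose prior is wrong.

### 1.1 From Matching One Criterion to Matching Every Loss

Clarke (1996) matches the prior to a reference posterior in Kullback–Leibler divergence, and Morita, Thall and Müller (2008) match curvatures. Neuenschwander et al. (2020) average the ratio of prior curvature to Fisher information. These measures are computed before the data are seen.

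Our starting point is Reimherr, Meng and Nicolae (2021), who ask how many extra observations the baseline needs to reach the risk of the target prior. They obtain an asymptotic formula for posterior mean squared error under conjugate-like priors, and they allow the answer to be negative. They note that their measure depends on the loss and the parametrization, and they leave other losses, dependent data and nonparametric models as open directions. Related posterior-to-posterior comparisons appear in Lin, Pittman and Clarke (2007), Wiesenfarth and Calderazzo (2020), and Jones, Trangucci and Chen (2022). The last of these conditions on the observed data and adds future observations, as we do. The survey by Das, Cao and Chen (2026) shows how widely the available measures can disagree.

Comparison over all losses goes back to Blackwell (1953). The closest antecedent of our formulation is Morris and Shin (1997), who characterize when a misperceived experiment is at least as good, in every decision problem, as acting on the correct prior alone. Part (C) of Theorem 1 is a criterion of that kind. Kartik, Lee and Suen (2021), Whitmeyer (2024) and Escudé et al. (2025) study other aspects of information under incorrect beliefs. Trading knowledge of a prior for extra samples also recalls the auction theorem of Bulow and Klemperer (1996). To our knowledge, the exact equivalence below, its minimality and the resulting sample sizes are new.

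### 1.2 The Exponential Clue

Suppose that lifetimes are exponential with rate $\lambda$. Let the baseline posterior be Gamma$(\alpha,\beta)$ and the target posterior be Gamma$(\alpha+1,\beta)$, as happens when Jeffreys' prior is compared with the flat prior. Under squared error, the target analyst has risk $(\alpha+1)/\beta^2$.

Give the baseline analyst one more lifetime $T$. She estimates $\lambda$ by $(\alpha+1)/(\beta+T)$, while the correct posterior is now Gamma$(\alpha+2,\beta+T)$. Since $\beta/(\beta+T)$ is Beta$(\alpha+1,1)$, her true risk is
$$
\mathrm E\,\frac{\alpha+3}{(\beta+T)^2}=\frac{\alpha+1}{\beta^2}.
$$
One observation has made up for the prior exactly.

This is not a feature of conjugacy or of squared error. Take two hypotheses with baseline probabilities $(0.5,0.5)$ and correct probabilities $(0.2,0.8)$. The target analyst errs with probability $0.2$. Show the baseline analyst an exponential variable whose rate is the ratio of the two probabilities: $0.4$ under the first hypothesis and $1.6$ under the second. She selects the second when $T<(\log 4)/1.2$, and errs with probability
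$$
0.2\,(1-4^{-1/3})+0.8\cdot 4^{-4/3}=0.2 .
$$

In both examples the extra observation is exponential, with rate proportional to the prior ratio. Section 2 shows that this always works, that nothing less informative does, and how to substitute ordinary observations. Section 3 finds the sharp number of those observations. Section 4 gives examples, and Section 5 discusses harmful priors and limitations. Proofs are in the appendices.

## 2. A General Formulation of the Worth of a Prior

### 2.1 Defining Compensation

Let $\Theta$ be a standard Borel space. Given the observed data, let $\mu$ be the baseline posterior and $\nu$ the target posterior. The priors may be improper provided these posteriors are proper. We assume that $\mu$ and $\nu$ have the same null sets, and write
$$
h=\frac{d\nu}{d\mu}\ \propto\ \frac{d\pi}{d\pi_b},\qquad 0<h<\infty .
$$
The likelihood affects $h$ only through a constant factor. Throughout, $\|\cdot\|$ applied to a function on $\Theta$ is the norm of $L^1(\mu)$.

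A *decision problem* is a measurable loss $\ell(\theta,a)\in[0,1]$ on a finite set of actions. The target analyst's risk is
$$
R(\ell)=\min_a\int\ell(\theta,a)\,d\nu .
$$
An *experiment* $\mathcal E$ is an extra observation $Z$, in a standard Borel space, with a known law for each $\theta$. A *baseline rule* is a rule $\delta(Z)$ that minimizes $\int \mathrm E_\theta\,\ell(\theta,\delta)\,d\mu$, and $B_{\mathcal E}(\ell)$ denotes the minimum. The advantage that the prior retains is
$$
\Gamma(\mathcal E)=\sup_{\ell,\,\delta}\left\{\int \mathrm E_\theta\,\ell(\theta,\delta)\,d\nu-R(\ell)\right\}\ \ge 0, \tag{2.1}
$$
where the supremum is over all decision problems and all their baseline rules. We say that $\mathcal E$ *compensates* for the prior if $\Gamma(\mathcal E)=0$.

Write $\mathcal E\succeq\mathcal E'$ if $B_{\mathcal E}(\ell)\le B_{\mathcal E'}(\ell)$ for every $\ell$. By Blackwell's theorem, this holds if and only if a Markov kernel turns the observation of $\mathcal E$ into that of $\mathcal E'$ for $\mu$-almost every $\theta$. (For general $\Theta$, apply Strassen (1965) to the laws of the two posteriors.)

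### 2.2 The Exact Data Equivalent

Let $T$ denote the experiment that consists of one exponential variable with rate $h(\theta)$. Multiplying the rate by a constant gives an equivalent experiment, so $T$ depends only on the two priors.

**Theorem 1.** *No further assumptions are needed for the following.*

**(A)** *For every decision problem and every baseline rule $\delta$ based on $T$,*
$$
\int \mathrm E_\theta\,\ell(\theta,\delta(T))\,d\nu=R(\ell). \tag{2.2}
$$

**(B)** *If $\mathcal E$ compensates, then $\mathcal E\succeq T$. Moreover, for any $\mathcal E$ and any loss that vanishes wherever $h<1/2$,*
$$
B_{\mathcal E}(\ell)\le B_T(\ell)+2\,\Gamma(\mathcal E). \tag{2.3}
$$

**(C)** *For $s>0$, let $\mathcal E_s$ report $T$ if $T\le s$, and otherwise report that $T>s$ together with a conditionally independent observation of $\mathcal E$. Then $\mathcal E$ compensates if and only if $\mathcal E\succeq\mathcal E_s$ for every $s>0$.*

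Thus the compensating experiments have a least element, unique up to Blackwell equivalence, and that element neither undershoots nor overshoots in any decision problem. It does not depend on the loss, the parametrization, the model or the sample size. The baseline analyst treats $T$ as ordinary data and is never told that $h$ corrects her prior. Appendix A also covers general action spaces and unbounded losses.

### 2.3 A Finite-Sample Procedure for i.i.d. Data

Now let future observations $Y_1,Y_2,\ldots$ be i.i.d. with law $P_\theta$. A *design* is a possibly randomized stopping time $\tau$ that is almost surely finite for $\mu$-almost every $\theta$. We identify it with the experiment that records everything up to time $\tau$. Its stopping rule may use $h$, but by the likelihood principle the baseline analyst simply updates on $Y_1,\ldots,Y_\tau$.

A *test* is a design followed by a possibly randomized decision to accept or reject.

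**Theorem 2.**

**(A)** *Suppose that a test uses $N$ observations and accepts with probability $q(\theta)>0$. Let $\tau$ repeat it on fresh observations until it first accepts. Then*
$$
\mathrm E_\theta\tau=\frac{\mathrm E_\theta N}{q(\theta)},\qquad \Gamma(\tau)\le\inf_{c>0}\|h-q/c\|. \tag{2.4}
$$
*In particular, $\tau$ compensates if $q\propto h$.*

**(B)** *Suppose that $h(\theta)=\mathrm E_\theta\, g(Y_1,\ldots,Y_m)$, where $g$ takes values in $[g_-,g_+]\subset(0,\infty)$. Let $J$ be independent of the data and geometric on $\{0,1,\ldots\}$ with mean $g_+/g_--1$. Then $\tau=mJ$ compensates.*

**(C)** *If $\tau$ compensates, then for almost all $\theta,\theta'$, with $x=h(\theta')/h(\theta)$,*
$$
\mathrm E_\theta\tau\cdot \mathrm{KL}(P_\theta\,\|\,P_{\theta'})\ \ge\ x-1-\log x .
$$

**(D)** *Suppose that $1/K\le h\le K$ and that $\tau$ compensates. Then there is a test with $q\propto h$ whose repetition $\tau'$ satisfies $\mathrm E_\theta\tau'\le C_K\,\mathrm E_\theta\tau$ for almost every $\theta$, where $C_K$ depends only on $K$.*

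For example, suppose that the data are discrete and that $\pi$ is $\pi_b$ updated by a historical study. By (A), it suffices to rerun that study until its sufficient statistic recurs. For Beta$(a+1,b)$ against Beta$(a,b)$, this means sampling until the first success.

Parts (A) and (D) show that, for ratios bounded above and below, compensation is the same problem up to constants as simulating a coin with bias proportional to $h(\theta)$. For Bernoulli data, such a coin exists whenever $h$ is positive and continuous on $[0,1]$ (Keane and O'Brien, 1994).

Exact compensation must guard against every decision problem, including those whose stakes lie entirely on very improbable parameter values. We therefore allow a tolerance $\eta>0$ and define the *loss-free prior sample size* as
$$
M(\eta)=\inf\left\{\int \mathrm E_\theta\tau\,d\nu\ :\ \Gamma(\tau)\le\eta\,\Gamma(0)\right\}. \tag{2.5}
$$
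Here $\Gamma(0)$ is the advantage of the prior when there are no extra data. So $M(\eta)$ is the least expected number of observations that removes all but a fraction $\eta$ of that advantage.

## 3. The Sharp Number of Observations

We now consider a sequence of problems $(\mu_n,\nu_n,h_n)$, typically arising from $n$ observed data points. As in Reimherr, Meng and Nicolae (2021), the prior may become stronger with $n$. Put $\varepsilon_n=\|h_n-1\|>0$. We suppose that $\varepsilon_n\to0$, so that the data in hand dominate the prior.

Two assumptions identify a sequence $L_n^2$ as the Cramér–Rao bound for estimating $\log h_n(\theta)\approx h_n(\theta)-1$ from one observation. Neither requires a finite-dimensional parameter.

**Assumption 1.** *We have $L_n\to\infty$. There are functions $g_n$ with $\sup|g_n|=o(L_n^2)$ such that $b_n(\theta)=\mathrm E_\theta\, g_n(Y_1)$ satisfies $\|h_n-1-b_n\|=o(\varepsilon_n)$. Under $\mu_n$, the variables $|b_n|/\varepsilon_n$ are uniformly integrable and $\mathrm E_\theta\, g_n(Y_1)^2/L_n^2\to1$ in probability.*

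This says that the log prior ratio has an influence function with variance $L_n^2$. The next assumption says that this variance cannot be reduced, because the posterior can be moved in a least favourable direction. Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $2H$ is locally the Fisher distance.

**Assumption 2.** *For every $\xi\in(0,1/4)$ there is $c>0$ with the following property. For all large $n$, there are a number $\kappa_n\ge c\,\varepsilon_n$ and a random pair $(\theta^-,\theta^+)$, each member of which has $\mu_n$-density at most $1+\xi$, such that almost surely*
$$
|h_n(\theta^\pm)-1|\le\xi,\qquad h_n(\theta^+)-h_n(\theta^-)\ge\kappa_n,\qquad 2L_n\,H(P_{\theta^-},P_{\theta^+})\le(1+\xi)\kappa_n .
$$

**Theorem 3.**

**(A)** *Under Assumption 1, $\limsup_n M_n(\eta)/L_n^2\le1$ for every $\eta>0$.*

**(B)** *Under Assumption 2, $\lim_{\eta\downarrow0}\liminf_n M_n(\eta)/L_n^2\ge1$.*

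*Under both assumptions, whenever $\eta_n\to0$ sufficiently slowly,*
$$
M_n(\eta_n)=\{1+o(1)\}\,L_n^2 . \tag{3.1}
$$

The design in (A) is a version of the CUSUM rule of Page (1954). Roughly, it adds up the values $g_n(Y_i)$ and stops when the sum has risen $L_n^2$ above its running minimum. One rule serves all losses at once, and (B) shows that no design can do better.

The constant has a simple explanation. In a smooth model, $T$ has Fisher information $\nabla\log h\,\nabla\log h^\top$. It takes $\nabla\log h^\top I^{-1}\nabla\log h$ observations, each with information $I$, to dominate this matrix.

## 4. Illustrations

Write $w_n=d\pi/d\pi_b$. The two corollaries below are verified in Appendix D.

### Example 1: Regular Parametric Models

Let $\Theta\subset\mathbb R^p$ be open and convex. Suppose that the model is differentiable in quadratic mean at $\theta_0$, with nonsingular information $I$. Consider a sequence of data sets with estimates $\hat\theta_n=\theta_0+O(n^{-1/2})$. Suppose that under $\mu_n$,
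$$
u=\sqrt n\,I^{1/2}(\theta-\hat\theta_n)
$$
has bounded second moments and converges in total variation to a standard normal vector. These are the usual conclusions of the Bernstein–von Mises theorem (van der Vaart, 1998, Chapter 10).

**Corollary 1.** *Let $w_n$ be twice differentiable, and put*
$$
L_n^2=\nabla\log w_n(\hat\theta_n)^\top\, I^{-1}\,\nabla\log w_n(\hat\theta_n). \tag{4.1}
$$
*Then (3.1) holds provided that*
$$
L_n\to\infty,\qquad L_n=o(\sqrt n),\qquad \sup\big|\nabla^2w_n\big|\big/w_n(\hat\theta_n)=o(L_n\sqrt n). \tag{4.2}
$$

Formula (4.1) is invariant under smooth reparametrization and needs only one gradient and the information matrix. For a scalar location parameter with a flat baseline, its prior average is, after integration by parts, the measure of Neuenschwander et al. (2020). Theorem 3 therefore gives that measure a decision-theoretic meaning in this case.

### Example 2: The Normal Mean

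Let the data be $N(\theta,\sigma^2)$, let $\pi_b$ be flat, and let $\pi=N(\theta_\pi,\sigma^2/m)$. Put $\hat\Delta^2=m(\bar X_n-\theta_\pi)^2/\sigma^2$, the discordance statistic of Reimherr, Meng and Nicolae (2021). Condition (4.2) holds if $m\to\infty$, $m=o(n)$, and $\hat\Delta^2$ stays bounded away from zero and infinity. Then
$$
M_n(\eta_n)\sim m\hat\Delta^2 .
$$
Under the prior predictive distribution $\hat\Delta^2$ has mean $1+m/n$, so this formula recovers the nominal size $m$ on average. In $p$ dimensions the same average is about $mp$, because some decision problems look precisely along the direction in which the prior pulls.

### Example 3: A Nonparametric Model

Let the parameter be the unknown distribution $P$ itself, and let $\pi_b$ be a fixed Dirichlet process (Ferguson, 1973). Suppose that the target prior adds information about a mean $Pf=\int f\,dP$, with $f$ bounded, so that $w_n$ is a twice differentiable function of $Pf$. Let $\hat x_n$ and $\sigma_n^2$ be the mean and variance of $f$ under the baseline predictive distribution, with $\sigma_n$ bounded away from zero.

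**Corollary 2.** *Put $L_n=\sigma_n|w_n'(\hat x_n)|/w_n(\hat x_n)$. If (4.2) holds with $\hat x_n$ in place of $\hat\theta_n$, then so does (3.1).*

The losses covered here may depend on the whole of $P$, not only on its mean.

## 5. Natural Objections and Open Questions

### 5.1 What if the target prior is wrong?

If $\pi_b$ is the correct prior, Theorem 1 applies with the roles exchanged: the target analyst needs an exponential observation with rate $1/h$. Expression (4.1) is unchanged by the exchange. To first order, a prior therefore costs as many observations when the baseline is right as it saves when it is itself right.

More generally, suppose that a third prior $\pi_*$ is correct. Each analyst then has a handicap measured by (2.5), and the difference is a signed prior sample size. When Corollary 1 applies to both handicaps, the difference of their leading terms is
$$
\big|I^{-1/2}\nabla\log(\pi_*/\pi_b)\big|^2-\big|I^{-1/2}\nabla\log(\pi_*/\pi)\big|^2 .
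$$
In Example 2, average this expression over a smooth, light-tailed $\pi_*$ and integrate by parts. The result is $m(2-\mathrm E\Delta^2)$, where $\Delta^2=m(\theta-\theta_\pi)^2/\sigma^2$. It equals $m$ when $\mathrm E\Delta^2=1$, exceeds $m$ for a lucky prior, and becomes negative under conflict.

This is the pattern found by Reimherr, Meng and Nicolae (2021). As $m/n\to0$, their formula tends to $m(3-\Delta^2)/2$. That is the average of $m$ and $m(2-\Delta^2)$, reflecting a loss that adds posterior variance to squared error.

### 5.2 Why must the number of observations be random?

Suppose that each observation has finitely many possible values and that $h$ is not essentially finite-valued. Then no bounded design compensates. If one did, Theorem 1(B) would place all the functions $e^{-th(\theta)}$, $t>0$, in the span of finitely many likelihoods. But these functions are linearly independent. Theorem 2(B) shows that the randomness can sometimes be supplied without looking at the data.

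### 5.3 What survives without independence or a correct likelihood?

Theorem 1 concerns only two distributions on $\Theta$. It therefore holds unchanged for time series and spatial data, where it supplies a unit of prior information that makes no reference to sample size. It also holds when $\mu$ comes from a wrong likelihood or an approximate computation, with $h$ the ratio of the correct posterior to the one in use.

For a recurrent Markov chain on a countable space, excursions from the current state are i.i.d. given $\theta$. Theorems 2 and 3 then apply with excursions as the observations.

### 5.4 Limitations and Future Work

Theorems 1 and 2 hold at every sample size, but the sharp constant in Theorem 3 is proved only for priors worth many observations and much less than the sample in hand. We have no closed form for $M(\eta)$ when prior and likelihood have comparable strength, and no sharp count for general time series.

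Our risks are averaged over a correct prior. They are not evaluated at a fixed parameter value, where a dogmatic prior at that value would always win. Finally, (2.5) is a worst case over decision problems, and a prior may be worth much less for the particular problem an analyst faces. Loss-specific measures remain useful for that purpose.

## Appendix A. Proof of Theorem 1

We use the following envelope identity, a case of Milgrom and Segal (2002).

**Lemma 1.** *Let $\lambda$ be a probability measure on $\Theta$, and let $\mathcal R$ be a family of measurable functions from $\Theta$ to $[0,1]$. Put $F(t)=\inf_{\rho\in\mathcal R}\int e^{-th}\rho\,d\lambda$, and suppose that the infimum is attained at $\rho_t$ for almost every $t>0$. Then $F(\infty)=0$, and for $0<s\le\infty$,*
$$
F(0)-F(s)=\int_0^s\!\int h\,e^{-th}\rho_t\,d\lambda\,dt .
$$

*Proof.* Since $he^{-th}\le1/t$, the function $F$ is locally Lipschitz on $(0,\infty)$. Dominated convergence, applied uniformly in $\rho$, gives continuity at $0$ and $F(\infty)=0$. The smooth function $t'\mapsto\int e^{-t'h}\rho_t\,d\lambda$ lies above $F$ and touches it at $t$. Hence the two have the same derivative at $t$ whenever $F'(t)$ exists. Integrating proves the claim. ∎

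*Proof of (A).* Given $T=t$, the baseline posterior is proportional to $he^{-th}\,d\mu=e^{-th}\,d\nu$. So for almost every $t$, the action $\delta(t)$ minimizes $\int e^{-th}\ell(\theta,a)\,d\nu$. Apply Lemma 1 with $\lambda=\nu$ and $\mathcal R=\{\ell(\cdot,a)\}$:
$$
R(\ell)=\int_0^\infty\!\int h\,e^{-th}\,\ell(\theta,\delta(t))\,d\nu\,dt .
$$
Since $he^{-th}$ is the density of $T$, this is (2.2). The same description of the posterior gives
$$
B_T(\ell)=\int_0^\infty R(e^{-th}\ell)\,dt. \tag{A.1}
$$

*Proof of (B).* Apply Lemma 1 with $\lambda=\mu$, taking $\mathcal R$ to be the risk functions $\theta\mapsto\mathrm E_\theta\,\ell(\theta,\delta)$ of all rules based on $\mathcal E$. Then $F(t)=B_{\mathcal E}(e^{-th}\ell)$, and $\rho_t$ comes from a baseline rule for the loss $e^{-th}\ell$. By definition (2.1),
$$
\int he^{-th}\rho_t\,d\mu=\int e^{-th}\rho_t\,d\nu\le R(e^{-th}\ell)+\Gamma(\mathcal E)\sup_{\theta,a}e^{-th}\ell. \tag{A.2}
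$$
Integrate over $(0,\infty)$ and use (A.1). If $\Gamma(\mathcal E)=0$, we obtain $B_{\mathcal E}(\ell)\le B_T(\ell)$. If $\ell$ vanishes where $h<1/2$, the supremum in (A.2) is at most $e^{-t/2}$, which gives (2.3).

*Proof of (C).* If $\mathcal E$ compensates, integrating (A.2) over $(0,s)$ gives
$$
B_{\mathcal E}(\ell)\le\int_0^sR(e^{-th}\ell)\,dt+B_{\mathcal E}(e^{-sh}\ell)=B_{\mathcal E_s}(\ell).
$$
Conversely, suppose that $\mathcal E\succeq\mathcal E_s$ for all $s$. Let $\delta$ be a baseline rule for $\mathcal E$, with risk function $\rho$, and fix an action $a$. In $\mathcal E_s$, take action $a$ if $T\le s$ and use $\delta$ otherwise. Then
$$
\int\rho\,d\mu=B_{\mathcal E}(\ell)\le B_{\mathcal E_s}(\ell)\le\int\big\{(1-e^{-sh})\,\ell(\theta,a)+e^{-sh}\rho\big\}\,d\mu .
$$
Rearrange, divide by $s$, and let $s\downarrow0$. Dominated convergence yields $\int\rho\,d\nu\le\int\ell(\theta,a)\,d\nu$. ∎

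*Remark.* The proof of (A) applies to any action space on which a measurable baseline rule exists. For an unbounded loss $\ell\ge0$ with $R(\ell)<\infty$, compare $F$ with the touching function to the right of $t$ only. Monotone convergence gives $-F'(t)\ge\int he^{-th}\ell(\theta,\delta(t))\,d\nu$ almost everywhere. As $F$ is nonnegative and nonincreasing, (2.2) then holds with "$\le$".

## Appendix B. Proof of Theorem 2

**Lemma 2.** *Suppose that from $\mathcal E$ and auxiliary randomness one can construct an event of probability $q(\theta)$ and, on its complement, a variable $Z'$ whose conditional law given $\theta$ is that of $Z$. Then $\Gamma(\mathcal E)\le\|h-q/c\|$ for every $c>0$.*

*Proof.* Let $\delta$ be a baseline rule with risk function $\rho$, and let $a$ attain $R(\ell)$. Consider the rule that takes action $a$ on the event and $\delta(Z')$ on its complement. Its risk function is $q\,\ell(\cdot,a)+(1-q)\rho$. It cannot beat $\delta$ under $\mu$, so $\int q\{\rho-\ell(\cdot,a)\}\,d\mu\le0$. Therefore
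$$
\int\rho\,d\nu-R(\ell)\le\int(h-q/c)\{\rho-\ell(\cdot,a)\}\,d\mu\le\|h-q/c\|. \qquad ∎
$$

*Proof of (A).* In Lemma 2, let the event be acceptance by the first run, and let $Z'$ be the record with that run deleted. The formula for $\mathrm E_\theta\tau$ is Wald's identity.

*Proof of (B).* We may assume $g_-<g_+$. We have $\Pr(J=0)=g_-/g_+$. Declare the event if $J=0$. If $J\ge1$, declare it with probability $(g-g_-)/(g_+-g_-)$, where $g$ is evaluated on the first block of $m$ observations. The event has probability
$$
\frac{g_-}{g_+}+\frac{h-g_-}{g_+}=\frac{h}{g_+}.
$$
On its complement, $J-1$ and the remaining blocks form a fresh copy of the experiment, because $J$ is memoryless. Lemma 2 applies with $c=1/g_+$.

*Proof of (C).* By Theorem 1(B), a kernel turns the stopped data into $T$. By Wald's identity, the Kullback–Leibler divergence between the two laws of the stopped data is at most $\mathrm E_\theta\tau\cdot\mathrm{KL}(P_\theta\|P_{\theta'})$. The divergence between the two exponential laws is $x-1-\log x$. The data processing inequality completes the proof.

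*Proof of (D).* Independent runs of $\tau$ produce independent copies of $T$. They therefore produce coins $1\{T\le1\}$ whose bias $z=1-e^{-h}$ lies in a closed subinterval of $(0,1)$ determined by $K$. On that interval, $-\log(1-z)/(2K)=h/(2K)$ is real analytic with values in $(0,1)$.

Nacu and Peres (2005) prove that such a function of the bias can be simulated with a number of tosses that has exponential tails at each $z$. The mean number of tosses is bounded on the interval. Indeed, a small change in $z$ multiplies the probability of any $k$ tosses by at most $(1+\xi)^k$, with $\xi$ as small as we like, and the interval is compact.

We thus obtain a test with $q=h/(2K)\ge1/(2K^2)$ and $\mathrm E_\theta N\le C_K'\,\mathrm E_\theta\tau$. Now apply (A). ∎

## Appendix C. Proof of Theorem 3

We drop the subscript $n$. First,
$$
\varepsilon/2\le\Gamma(0)\le\varepsilon. \tag{C.1}
$$
The upper bound is Lemma 2 with $q\equiv1$. For the lower bound, take two actions whose losses are $1\{h>1\}$ and the constant $\mu(h>1)$. They tie under $\mu$, and their risks differ by $\varepsilon/2$ under $\nu$.

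### Proof of (A)

Fix a small $\gamma>0$. The constants in $O(\cdot)$ below are absolute. Put $V=L^2$ and $v(\theta)=\mathrm E_\theta\, g^2$. For large $n$ we have $V\ge1$ and $|g|\le\gamma^2V$.

*The test.* Let $W_k=V^{-1}\sum_{i\le k}g(Y_i)$. Let $N$ be the first $k$ with $W_k\notin(-\gamma,1)$, or $\lceil V/\gamma\rceil$ if that comes first. Accept with probability
$$
\frac{W_N+\gamma+2\gamma^2}{1+\gamma+3\gamma^2}.
$$
Since $-\gamma-\gamma^2\le W_N\le1+\gamma^2$, this number lies in $[\gamma^2/2,1]$. Let $\tau$ repeat the test until it accepts.

Write $\bar N(\theta)=\mathrm E_\theta N/V\le2/\gamma$ and $c=(\gamma+2\gamma^2)/(1+\gamma+3\gamma^2)$. Wald's identity gives $\mathrm E_\theta W_N=b\bar N$, so
$$
\frac qc=1+\frac{b\,\bar N}{\gamma+2\gamma^2}. \tag{C.2}
$$
Consequently, for every $\theta$,
$$
|q/c-1-b|\le3|b|/\gamma^2,\qquad \mathrm E_\theta\tau\le4V/\gamma^3. \tag{C.3}
$$

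*Typical parameter values.* Let $G=\{|b|\le\gamma,\ |v/V-1|\le\gamma\}$. By Assumption 1, $\mu(G)\to1$, and then $\nu(G)\to1$ because $\varepsilon\to0$.

Put $\psi(y)=(y+\gamma)(y-1)$. For $\theta\in G$, summing the conditional increments of $\psi(W_k)$ gives
$$
\mathrm E_\theta\,\psi(W_N)+\gamma=\mathrm E_\theta\sum_{k\le N}\left\{(2W_{k-1}+\gamma-1)\frac bV+\frac v{V^2}\right\}=\bar N\{1+O(\gamma)\}.
$$
If the sum has left the interval, then $0\le\psi(W_N)\le2\gamma^2$. Otherwise $|\psi(W_N)|\le1$, and this case has probability at most $\gamma\bar N$ by Markov's inequality. Hence $\bar N=\gamma\{1+O(\gamma)\}$. By (C.2) and (2.4), on $G$,
$$
q/c=1+b\{1+O(\gamma)\},\qquad \mathrm E_\theta\tau=V\{1+O(\gamma)\}. \tag{C.4}
$$

*Conclusion.* Combining (2.4), (C.3) and (C.4),
$$
\Gamma(\tau)\le\|h-1-b\|+O(\gamma)\|b\|+\frac3{\gamma^2}\int_{G^c}|b|\,d\mu=\{O(\gamma)+o(1)\}\,\varepsilon ,
$$
where the last step uses uniform integrability. Likewise,
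$$
\int\mathrm E_\theta\tau\,d\nu\le\{1+O(\gamma)+o(1)\}\,V .
$$
By (C.1), for every sufficiently small $\gamma$ the design is eventually feasible in (2.5). Letting $\gamma\downarrow0$ proves (A). ∎

### Proof of (B)

**Lemma 3.** *Let $H_\tau$ be the Hellinger distance between the laws of the stopped data under $\theta^-$ and $\theta^+$. Then*
$$
H_\tau^2\le\tfrac12\,H^2(P_{\theta^-},P_{\theta^+})\,(\mathrm E_{\theta^-}\tau+\mathrm E_{\theta^+}\tau).
$$

*Proof.* Write $H=H(P_{\theta^-},P_{\theta^+})$. Let $A_k$ be the affinity between the two laws of the record up to time $\min(\tau,k)$, and let $Q^\pm$ be the two laws of the record up to time $k-1$. Then
$$
A_{k-1}-A_k=\frac{H^2}2\int_{\{\tau\ge k\}}\sqrt{dQ^-dQ^+}\le\frac{H^2}4\big\{Q^-(\tau\ge k)+Q^+(\tau\ge k)\big\}.
$$
Sum over $k$. We have $A_0=1$, and $A_k\to1-H_\tau^2/2$ by martingale convergence. ∎

*A decision problem.* Fix $\xi$, and take $c$, $\kappa$ and $(\theta^-,\theta^+)$ from Assumption 2. Let $f_\pm$ be the $\mu$-densities of $\theta^\pm$, chosen to vanish outside $G=\{|h-1|\le\xi\}$. Note that $\kappa\le2\xi$.

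Put $\phi(t)=1-\min(t,A)$. Choose $A=A(\xi)$ so large that, when $T$ is exponential with rate $x\in[1-\xi,1+\xi]$,
$$
\frac d{dx}\mathrm E\,\phi(T)\ge1-O(\xi),\qquad \mathrm E\,\phi(T)^2\le1+O(\xi). \tag{C.5}
$$
This is possible because, as $A\to\infty$, the two left sides converge uniformly to $x^{-2}$ and $1-2/x+2/x^2$.

For actions $a\in[1-A,1]$, define the reward
$$
U(\theta,a)=a\,(f_+-f_-)(\theta)-\frac\kappa4\,a^2\,(f_++f_-)(\theta).
$$
It satisfies $|U|\le C$ for a constant $C=C(\xi)$. The $\mu$-average reward of a rule $a(\cdot)$ is the expectation, over the random pair, of
$$
\mathrm E_{\theta^+}a-\mathrm E_{\theta^-}a-\frac\kappa4\big(\mathrm E_{\theta^+}a^2+\mathrm E_{\theta^-}a^2\big). \tag{C.6}
$$

*What $T$ earns.* By (C.5), the rule $a=\phi(T)$ earns at least
$$
\kappa\{1-O(\xi)\}-\frac\kappa2\{1+O(\xi)\}=\frac\kappa2\{1-O(\xi)\}.
$$

*What a design can earn.* For a rule based on $\tau$, put $s^2=\mathrm E_{\theta^+}a^2+\mathrm E_{\theta^-}a^2$. By the Cauchy–Schwarz inequality, (C.6) is at most
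$$
\sqrt2\,H_\tau s-\kappa s^2/4\le2H_\tau^2/\kappa .
$$
Now use Lemma 3, Assumption 2, and the bound $f_\pm\le h\,(1+\xi)/(1-\xi)$. The average reward is at most
$$
\frac\kappa2\{1+O(\xi)\}\,L^{-2}\int\mathrm E_\theta\tau\,d\nu .
$$

*Comparison.* The loss $(C1_G-U)/(2C)$ takes values in $[0,1]$ and vanishes where $h<1/2$. Apply (2.3) on increasingly fine finite grids of actions. The best reward from $\tau$ is then at least the reward from $\phi(T)$, less $4C\,\Gamma(\tau)$.

If $\tau$ is feasible in (2.5), then $\Gamma(\tau)\le\eta\varepsilon\le\eta\kappa/c$ by (C.1). Dividing by $\kappa/2$, we obtain
$$
\{1+O(\xi)\}\,L^{-2}\int\mathrm E_\theta\tau\,d\nu\ \ge\ 1-O(\xi)-8C\eta/c .
$$
Let $n\to\infty$, then $\eta\downarrow0$, then $\xi\downarrow0$. This proves (B). Statement (3.1) follows from (A) by a diagonal argument, and from (B) because $M_n(\eta)$ is nonincreasing in $\eta$. ∎

## Appendix D. Verifying the Assumptions

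### Regular parametric models

Let $e_n$ be the unit vector in the direction of $I^{-1/2}\nabla\log w_n(\hat\theta_n)$. Taylor's theorem, (4.2) and $\int u\,d\mu_n\to0$ give
$$
h_n=1+\frac{L_n}{\sqrt n}\,(e_n^\top u+r_n),\qquad |r_n|\le o(1)\,(1+|u|^2). \tag{D.1}
$$
In particular, $\varepsilon_n$ is of exact order $L_n/\sqrt n$.

*Assumption 1.* Let $S$ be the score at $\theta_0$ multiplied by $I^{-1/2}$. Put
$$
S_n=e_n^\top S\cdot1\{|S|\le\sqrt{L_n}\},\qquad g_n=L_n(S_n-\mathrm E_{\hat\theta_n}S_n),
$$
so that $\sup|g_n|\le2L_n^{3/2}$. Write $t=I^{1/2}(\theta-\theta_0)$. Expand the densities as
$$
p_\theta-p_{\theta_0}=2\sqrt{p_{\theta_0}}\,(\sqrt{p_\theta}-\sqrt{p_{\theta_0}})+(\sqrt{p_\theta}-\sqrt{p_{\theta_0}})^2 .
$$
Differentiability in quadratic mean then gives
$$
\mathrm E_\theta S_n-\mathrm E_{\theta_0}S_n=t^\top\mathrm E_{\theta_0}(S\,S_n)+O\big(|t|\,\omega(t)\big)+O\big(\sqrt{L_n}\,|t|^2\big),
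$$
where $\omega$ is bounded and tends to zero at the origin. Also $\mathrm E_{\theta_0}(S\,S_n)=e_n+o(1)$ and $\int|t|^2d\mu_n=O(1/n)$.

Subtracting the same expansion at $\hat\theta_n$ shows that $b_n=L_ne_n^\top u/\sqrt n+o(\varepsilon_n)$ in $L^1(\mu_n)$. This gives both the required approximation and the uniform integrability.

Finally, $|\mathrm E_\theta S_n^2-\mathrm E_{\theta_0}S_n^2|=O(L_n|t|)\to0$ in probability, $\mathrm E_{\theta_0}S_n^2\to1$, and $\mathrm E_{\hat\theta_n}S_n\to0$. Hence $\mathrm E_\theta g_n^2/L_n^2\to1$ in probability.

*Assumption 2.* Let $\varphi$ be the standard normal density, and let $\varphi_n$ be the density of the absolutely continuous part of the law of $u$. Fix a large $\Lambda$ and then a small $\zeta>0$. Let $D_n$ be the set of $u$ with $|u|\le\Lambda$ such that $\varphi_n\ge(1-\xi/4)\varphi$ at both $u$ and $u+\zeta e_n$. By convergence in total variation, $\int_{D_n}\varphi\to\int_{|u|\le\Lambda}\varphi$.

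Draw $u^-$ from $\varphi$ conditioned on $D_n$, and put $u^+=u^-+\zeta e_n$. Both have $\mu_n$-density at most
$$
\frac{e^{\zeta(\Lambda+\zeta)}}{(1-\xi/4)\int_{D_n}\varphi},
$$
which is eventually below $1+\xi$ for suitable $\Lambda$ and $\zeta$.

By (D.1) and differentiability in quadratic mean, uniformly over the pair,
$$
h_n(\theta^\pm)\to1,\qquad h_n(\theta^+)-h_n(\theta^-)\sim\frac{\zeta L_n}{\sqrt n},\qquad 2H(P_{\theta^-},P_{\theta^+})\sim\frac\zeta{\sqrt n}. \tag{D.2}
$$
Take $\kappa_n=(1-\xi/3)\,\zeta L_n/\sqrt n$. ∎

### The Dirichlet process

The baseline posterior is a Dirichlet process whose parameter $\alpha_n$ has total mass $a_n\sim n$. Put $f_n=\pm(f-\hat x_n)/\sigma_n$, using the sign of $w_n'(\hat x_n)$, and put $u(P)=\sqrt{a_n}\,Pf_n$. Under $\mu_n$, the variable $u$ has mean zero and variance $a_n/(a_n+1)$. The variable $Pf_n^2$ has mean one and variance $O(1/n)$. Taylor's theorem gives (D.1), with $e_n=1$ and $a_n$ in place of $n$. Hence $\varepsilon_n=O(L_n/\sqrt n)$.

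*Assumption 2.* Draw $P^-$ from $\mu_n$ conditioned on
$$
D_n=\{|u|\le\Lambda,\ |Pf_n^2-1|\le n^{-1/4}\}.
$$
By Chebyshev's inequality, $\mu_n(D_n)\ge1-\Lambda^{-2}-o(1)$. Put $dP^+\propto e^{sf_n}\,dP^-$, where $s=\zeta/\sqrt{a_n}$. Since $f_n$ is uniformly bounded, expansion in $s$ gives, uniformly over the pair,
$$
u(P^+)-u(P^-)\to\zeta,\qquad 2H(P^-,P^+)\sim s .
$$
So (D.2) holds, and it remains to bound the densities.

Let $\mathcal G$ be a gamma process with shape measure $\alpha_n$. By Tsilevich, Vershik and Yor (2001), the law of $e^{sf_n}\mathcal G$ has density
$$
\exp\left\{-s\int f_n\,d\alpha_n-\int(e^{-sf_n}-1)\,d\mathcal G\right\}
$$
with respect to the law of $\mathcal G$. Here $\int f_n\,d\alpha_n=0$. The total mass of $\mathcal G$ is Gamma$(a_n,1)$ and is independent of the normalized process. Integrating it out shows that the tilted Dirichlet process has $\mu_n$-density
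$$
(Pe^{-sf_n})^{-a_n}\le e^{\zeta u(P)},
$$
by Jensen's inequality. Thus $P^-$ and $P^+$ eventually have densities at most $e^{\zeta(\Lambda+2\zeta)}/\mu_n(D_n)$. This is below $1+\xi$ for suitable $\Lambda$ and $\zeta$. Take $\kappa_n$ as before.

*Assumption 1.* The pair just constructed shows that
$$
\kappa_n\le\mathrm E|h_n(P^+)-1|+\mathrm E|h_n(P^-)-1|\le4\varepsilon_n .
$$
Hence $\varepsilon_n$ is of exact order $L_n/\sqrt n$. Take $g_n=L_nf_n$. Then $\sup|g_n|=O(L_n)$, $b_n=L_nu/\sqrt{a_n}$, and $Pg_n^2/L_n^2=Pf_n^2\to1$ in probability. The remaining requirements follow from (D.1) and the bounded variance of $u$. ∎
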